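\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dto}{\stackrel{d}{\rightarrow}}

\title{On the fluctuations of weighted distances in random graphs with infinite-variance degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fluctuations of the first-passage time $W_n$ between two random vertices of a configuration model whose limiting degree has finite mean and infinite variance. For all positive i.i.d.\ edge weights, $W_n$ is tight after a deterministic centering. If $0$ lies in the support of the weights, it converges in distribution, with no regularity assumption on degrees or weights. For power-law degrees we find the centering explicitly. It contains an entropy term, and this yields a necessary and sufficient condition in the tightness problem of Adriaans and Komj\'athy. We also obtain an almost sure limit theorem for Bellman--Harris processes with infinite mean.
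\end{abstract}

\section{Introduction}

Let $d_1,\dots,d_n$ be nonnegative integers, depending on $n$, with even sum $\ell_n$. Attach $d_v$ half-edges to the vertex $v$, match all half-edges uniformly at random, and give the resulting edges i.i.d.\ weights with distribution function $G$, where $G(0)=0$. Let $\dist(v,w)$ be the least total weight of a path from $v$ to $w$. Our object is
\[
W_n=\dist(U_1,U_2),
\]
where $U_1,U_2,\dots$ are independent uniform vertices. With $D_n=d_{U_1}$, we assume throughout that
\begin{equation}\label{deg}
D_n\dto D,\qquad \E D_n\to\E D<\infty,\qquad \E D^2=\infty .
\end{equation}

Our point of departure is a comparison between a Laplace transform and a distribution function. It is a variant of an inequality used by Bar-Lev, L\"opker and Stadje \cite{BLS}, and follows by splitting the expectation at $\delta N=x$.

\begin{proposition}[cf.\ \cite{BLS}]\label{sand}
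Let $N$ take values in $\{0,1,\dots,\infty\}$. For $0<\delta<1$ and $x>0$,
\[
(1-e^{-x})\,\PP(\delta N\ge x)\le 1-\E(1-\delta)^N\le \PP(\delta N\ge x)+x .
\]
\end{proposition}

The idea of \cite{BLS}, which builds on \cite{BE}, is to work on a scale on which constant factors are invisible. There the Laplace transform is itself a tail probability in the limit, independent sums become minima, and a functional equation leaves only a one-parameter family of limit laws. In \cite{BLS} this is done for subordinators at small times. We do it for the volume of a ball in the graph. Constant factors are invisible because, under \eqref{deg}, a large ball needs hardly more than the least possible edge weight to multiply its volume by any given number.

Much is known about $W_n$. If $D_n^2\log D_n$ is uniformly integrable and $G$ is continuous, then $W_n$ converges in distribution after a centering of order $\log n$ \cite{BHH2}. Work on infinite variance has concentrated on power laws, $\PP(D>x)\approx x^{-1-\beta}$ with $0<\beta<1$. With $G^{-1}(p)=\inf\{t:G(t)\ge p\}$, put
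\begin{equation}\label{theta}
\lambda=\log\frac1\beta,\qquad K_n=\Big\lfloor\frac{\log\log n}{\lambda}\Big\rfloor,\qquad
\theta_k=G^{-1}\big(e^{-\beta^{-k}}\big),\qquad \Delta_k=\theta_k-\theta_{k+1}.
\end{equation}
In the explosive case $\sum\theta_k<\infty$, $W_n$ converges without centering \cite{BHH1,BHK1}. In the conservative case $\sum\theta_k=\infty$, Adriaans and Komj\'athy \cite{AK} proved that $W_n\sim2\sum_{k\le K_n}\theta_k$ in probability, and asked for which $G$ the difference of the two sides is tight. Jorritsma and Komj\'athy \cite{JK} gave a sufficient condition, which amounts to $\sum\Delta_k\log k<\infty$. See \cite{BHK2,HHZ} for weights bounded away from zero. To our knowledge, no limit law was known in the conservative case for weights that can be arbitrarily small.

We show that under \eqref{deg} alone there are constants $b_n$ such that $W_n-2b_n$ is tight, given $W_n<\infty$, and that it converges in distribution as soon as
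\begin{equation}\label{S}
G(\eps)>0\qquad\text{for every }\eps>0 .
\end{equation}
For power laws, $b_n$ can be replaced by
\begin{equation}\label{cn}
c_n=\sum_{k=1}^{K_n}\Big(\theta_k+\frac1\lambda\,\Delta_k\log\frac1{\Delta_k}\Big),
\end{equation}
where $0\log(1/0)=0$. Hence the answer to the question of \cite{AK} is $\sum\Delta_k\log(1/\Delta_k)<\infty$.

Several other ingredients are borrowed. Slowly varying normalizations for branching processes with infinite mean go back to \cite{Dar,Grey,SB}. Multiplicative martingales are a standard tool for fixed-point equations \cite{BK}, and are applied to explosion times in \cite{AKMS}. Growing two balls to size $\sqrt n$ is the method of \cite{BHH1,BHH2}. The entropy in \eqref{cn} arises as in Shannon's source coding theorem \cite{CT}.

Section~\ref{s2} treats weighted Galton--Watson trees. Section~\ref{s3} contains the limit theorem and the computation of the centering. Examples and Bellman--Harris processes follow in Section~\ref{s4}, and Section~\ref{s5} deals with more than two vertices.

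\section{Preliminary results}\label{s2}

Define $Z_n$ by $\PP(Z_n=k)=(k+1)\PP(D_n=k+1)/\E D_n$, and define $Z$ from $D$ in the same way. All that we use about these variables in this section is that $Z_n\dto Z$ and $\E Z=\infty$. Put
\[
g(x)=1-\E(1-x)^Z,\qquad \tilde g(x)=1-\E(1-x)^D,\qquad 0\le x\le1 .
\]
The corresponding functions $g_n,\tilde g_n$ converge uniformly to $g,\tilde g$. The function $g$ is continuous, strictly increasing and strictly concave, and $g(x)/x\to\infty$ as $x\to0$. Its fixed points are $0$ and the survival probability $q\in(0,1]$.

Let $\T$ and $\T_n$ be Galton--Watson trees with offspring variables $Z$ and $Z_n$. Let $\tilde\T_n$ be like $\T_n$, except that the root has $D_n$ children. All edges carry independent weights with law $G$. In any of these trees, let $Z_v$ be the number of children of $v$ and $S_v$ its distance from the root, and set
\[
N(t)=\sum_{v:\,S_v\le t}Z_v\le\infty,\qquad \tau_m=\inf\{t:N(t)\ge m\}.
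\]
As $N$ is right-continuous, $\tau_m\le t$ if and only if $N(t)\ge m$.

We explore a tree as follows. Initially the root is \emph{pending}. In each step we remove a pending vertex $v$ with least $S_v$, breaking ties by order of discovery. We reveal $Z_v$ and the weights of the edges to the children of $v$. These children are thereby \emph{discovered}, in a fixed order, and become pending. Let $k(m)$ be the step in which the $m$th vertex is discovered. The vertex removed in this step has $S_v=\tau_m$. Apart from the root of $\tilde\T_n$, the offspring numbers revealed form an i.i.d.\ sequence, and so do the weights. If the tree is finite, we prolong both sequences by independent copies.

Let $\delta_n=n^{-1/2}$ and define
\[
u_n(t)=1-\E(1-\delta_n)^{N(t)}\quad\text{in }\T_n,\qquad b_n=\inf\{t:u_n(t)\ge q/2\}.
\]
Write $G*f(t)=\int f(t-s)\,dG(s)$. Then $u_n(t)=0$ for $t<0$, and conditioning on the first generation gives
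\begin{equation}\label{rec}
u_n(t)=g_n\big(\delta_n+(1-\delta_n)\,G*u_n(t)\big),\qquad t\ge0 .
\end{equation}
The analogous transform $\tilde u_n$ for $\tilde\T_n$ equals the right-hand side of \eqref{rec} with $\tilde g_n$ in place of $g_n$. A \emph{profile} is a nondecreasing right-continuous function $u$ on $\mathbb R$ such that
\begin{equation}\label{fix}
u=g(G*u),\qquad u(-\infty)=0,\qquad u(\infty)=q .
\end{equation}

\begin{proposition}\label{comp}
We have $u_n(\infty)\to q$, so that $b_n<\infty$ for large $n$. Every subsequence has a further subsequence along which $u_n(b_n+\cdot)$ converges, at all continuity points, to a profile $u$ with $u(0-)\le q/2\le u(0)$. Along it, $\tilde u_n(b_n+\cdot)\to\tilde g(G*u)$ at all continuity points. Moreover, $\tilde u_n(\infty)\to\tilde g(q)$.
\end{proposition}

\begin{proof}
By \eqref{rec},
\begin{equation}\label{unif}
\sup_t|u_n(t)-g(G*u_n(t))|\to0,\qquad \sup_t|\tilde u_n(t)-\tilde g(G*u_n(t))|\to0 .
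\end{equation}
Thus every limit point of $u_n(\infty)$ is $0$ or $q$. But $u_n(\infty)$ is at least the survival probability of $\T_n$, which exceeds $q/2$ once $g_n(q/2)>q/2$. Hence $u_n(\infty)\to q$.

Helly's theorem gives a subsequential limit $u$ with $u(0-)\le q/2\le u(0)$. By dominated convergence, $G*u_n(b_n+t)\to G*u(t)$ for all but countably many $t$. So \eqref{unif} and right-continuity yield $u=g(G*u)$. Both $u(-\infty)$ and $u(\infty)$ are then fixed points of $g$, and they must be $0$ and $q$. The assertions on $\tilde u_n$ follow from \eqref{unif}.
\end{proof}

Next we show that the transform $u_n$ is almost the distribution function of $\tau_{\sqrt n}$.

\begin{proposition}\label{fast}
Let $G(\eps)>0$, and let $m=m_n\to\infty$ be integers. The following hold in $\T_n$, and also in $\tilde\T_n$ with $\tilde u_n$ in place of $u_n$.
\begin{enumerate}
\item[(a)] With probability tending to $1$, either $\tau_m=\infty$, or at least $G(\eps)m/2$ of the first $m$ discovered vertices are pending after step $k(m)$ and satisfy $S_v\le\tau_m+\eps$.
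\item[(b)] $\PP(\tau_{Am}\le\tau_m+\eps)\to1$ for every $A>1$.
\item[(c)] If $m\sim\eta\sqrt n$ with $\eta>0$, then uniformly in $t\in\mathbb R$,
\[
u_n(t-\eps)-o(1)\le\PP(\tau_m\le t)\le u_n(t+\eps)+o(1).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Given $B$, choose $R$ with $\E(Z\wedge R)>B$. By Chebyshev's inequality for $Z_n\wedge R$, a sum of $j$ independent copies of $Z_n$ exceeds $Bj$ with probability tending to $1$ as $j,n\to\infty$. Therefore $\PP(G(\eps)m/4<k(m)<\infty)\to0$. Also, with probability tending to $1$, at least $3G(\eps)m/4$ of the first $m$ weights are at most $\eps$. The parents of the first $m$ discovered vertices have $S_v\le\tau_m$, so (a) follows.

Given the first $k(m)$ steps, the vertices in (a) have independent offspring numbers distributed as $Z_n$. All of these are counted in $N(\tau_m+\eps)$, and the same estimate gives (b).

By (b), for fixed $x>0$ the times $\tau_m$ and $\tau_{x\sqrt n}$ are both infinite or differ by at most $\eps$, with probability tending to $1$. Proposition~\ref{sand} now gives
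\[
u_n(t-\eps)-x-o(1)\le\PP(\tau_m\le t)\le\frac{u_n(t+\eps)}{1-e^{-x}}+o(1).
\]
Let $x\to0$ on the left and $x\to\infty$ on the right.
\end{proof}

It remains to see that \eqref{fix} identifies the limit. Here no Malthusian parameter is available.

\begin{proposition}\label{as}
Assume \eqref{S}. Let $u$ be a profile and put $a(x)=-\inf\{t:u(t)\ge1/x\}$ for $x>1/q$.
\begin{enumerate}
\item[(a)] The function $e^{a(x)}$ is slowly varying at infinity.
\item[(b)] In $\T$, $\tau_m-a(m)\to V$ almost surely, where $\PP(V\le t)=u(t)$. The limit is almost surely finite on survival, and equals $\infty$ on extinction.
\item[(c)] Every profile is a translate of $u$, and $u$ is strictly increasing on $\{u>0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{fix}, $u(t+\eps)\ge g(G(\eps)u(t))$. Also $u(-a(x))\ge1/x>u(-a(x)-\eps)$, and $xg(c/x)\to\infty$ for each $c>0$. It follows that for every $\eps>0$,
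\begin{equation}\label{steep}
x\,u(-a(x)+\eps)\to\infty,\qquad x\,u(-a(x)-2\eps)\to0\qquad(x\to\infty).
\end{equation}
The first relation gives $a(x)-\eps\le a(x/A)\le a(x)$ for fixed $A>1$ and large $x$. This is (a).

Fix $t$, and let $M_k(t)$ be the product of $1-u(t-S_v)$ over the vertices pending after step $k$. When $v$ is removed, its factor is replaced by a product with conditional mean $1-g(G*u(t-S_v))=1-u(t-S_v)$. So $M_k(t)$ is a martingale in $[0,1]$, and its limit $M(t)$ has mean $1-u(t)$. Let $\underline V$ and $\overline V$ be the lower and upper limits of $\tau_m-a(m)$. We claim that almost surely
\begin{equation}\label{01}
\overline V>t\ \Rightarrow\ M(t)=1,\qquad\qquad \underline V<t\ \Rightarrow\ M(t)=0 .
\end{equation}
On extinction, $\underline V=\infty$ and $M(t)=1$. So suppose that $\T$ is infinite. Then $k(m)\to\infty$, and the strong law with $\E Z=\infty$ gives $k(m)=o(m)$.

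If $\overline V>t$, then for some $\eps>0$ we have $\tau_m-a(m)>t+2\eps$ for infinitely many $m$. Just before step $k(m)$, at most $m$ vertices are pending, and all have $S_v\ge\tau_m$. Along these $m$, by \eqref{steep},
\[
1-M_{k(m)-1}(t)\le m\,u(-a(m)-2\eps)\to0 .
\]
If $\underline V<t$, then for some rational $\eps>0$ we have $\tau_m-a(m)<t-2\eps$ for infinitely many $m$. By the strong law for the weights and $k(m)=o(m)$, for all large $m$ at least $G(\eps)m/2$ vertices with $S_v\le\tau_m+\eps$ are pending after step $k(m)$. Along these $m$,
\[
M_{k(m)}(t)\le\exp\big\{-\tfrac12G(\eps)\,m\,u(-a(m)+\eps)\big\}\to0 .
\]
This proves \eqref{01}. Applying it to all rational $t$ gives $\underline V=\overline V=:V$. Taking expectations gives $\PP(V<t)\le u(t)\le\PP(V\le t)$ for all $t$, whence $\PP(V\le t)=u(t)$. In particular $\PP(V\in\mathbb R)=q$, and (b) follows.

A second profile yields $a'$ and $V'$ with $a(m)-a'(m)\to V'-V$ on survival. So $V'-V$ is constant there, and the two profiles are translates. Finally, $u$ and $G*u$ have the same points of increase, by \eqref{fix}. Thus the support of $du$ is stable under adding points of the support of $G$, among which are arbitrarily small positive numbers. Being closed, it is $\mathbb R$ or a half-line $[c,\infty)$.
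\end{proof}

Under \eqref{S} there is thus exactly one profile with $u(0-)\le q/2\le u(0)$. We denote it by $u^*$. The convergence in Proposition~\ref{comp} then holds along the full sequence. By strict monotonicity, the quantiles of $u_n(b_n+\cdot)$ at all levels in $(0,q)$ converge as well.

\section{Weighted distances in the configuration model}\label{s3}

\subsection{The main result}

\begin{theorem}\label{main}
Assume \eqref{deg}. Then $\PP(W_n<\infty)\to\tilde g(q)^2>0$, and the following hold conditionally on $W_n<\infty$.
\begin{enumerate}
\item[(i)] The sequence $W_n-2b_n$ is tight.
\item[(ii)] If \eqref{S} holds, then $W_n-2b_n\dto X_1+X_2$, where $X_1,X_2$ are independent with the nondegenerate distribution function $\tilde g(G*u^*)/\tilde g(q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\eps$ with $G(\eps)>0$ and $\eta\in(0,1)$. Let $m=\lceil\eta\sqrt n\,\rceil$, and for a vertex $x$ put
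\[
\rho(x)=\inf\Big\{t\ge0:\ 1+\sum_{v:\,\dist(x,v)\le t}(d_v-1)\ge m\Big\}.
\]
We shall construct independent copies $\tau^{(1)},\tau^{(2)}$ of the time $\tau_m$ in $\tilde\T_n$ such that, with probability at least $1-C\eta^2-o(1)$, we have $\rho(U_i)=\tau^{(i)}$ for $i=1,2$ and
\begin{equation}\label{add}
\rho(U_1)+\rho(U_2)\le W_n\le\rho(U_1)+\rho(U_2)+3\eps .
\end{equation}
Here $C$ depends only on $\E D$.

\emph{The exploration.} Each half-edge is \emph{fresh}, \emph{pending} or \emph{used}, and initially all are fresh. To \emph{open} a fresh half-edge, we ask whether its partner is pending. If so, we declare failure. If not, we reveal the weight of its edge, but not its partner, and it becomes pending. To \emph{follow} a pending half-edge, we reveal its partner, and both become used.

Until a failure occurs, the revealed weights belong to distinct edges under every matching compatible with the history. All such matchings are therefore equally likely. In particular, the partners of the pending half-edges are a uniform sample without replacement from the fresh ones, and the other fresh ones are matched uniformly, with independent weights. An opening fails with probability equal to the number of pending half-edges divided by the number of fresh ones. Otherwise it produces a new independent weight.

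Start by opening the half-edges of $U_1$. Then repeatedly follow the pending half-edge for which the distance from $U_1$ to its vertex plus its weight is least, and open the other half-edges of the vertex reached. This is Dijkstra's algorithm. Stop when nothing is pending, or as soon as $m$ half-edges have been opened. In the second case, call the current vertex $w_1$; then $\rho(U_1)=\dist(U_1,w_1)$.

Next do the same from $U_2$, following only half-edges opened in this second exploration, and obtain $w_2$. Among the vertices of the first exploration, only $w_1$ can have fresh half-edges. If the second exploration reaches $w_1$ and $d_{w_1}>m$, stop at once and put $w_2=w_1$. Again $\rho(U_2)=\dist(U_2,w_2)$. If it reaches $w_1$ and $d_{w_1}\le m$, declare failure. We also declare failure if $U_2$ was visited by the first exploration or if some $d_{U_i}\ge m$; these events have probability $o(1)$.

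There are at most $4m$ operations, and at most $4m$ half-edges are not fresh. So each operation fails with probability $O(m/\ell_n)$. A uniform fresh half-edge can be coupled to equal a uniform choice among all $\ell_n$ half-edges, except with probability at most $4m/\ell_n$. The number of other half-edges at the vertex of the latter choice is distributed as $Z_n$. Hence, outside an event of probability $O(m^2/\ell_n)+o(1)\le C\eta^2+o(1)$, there is no failure and the explorations agree with those of two independent copies of $\tilde\T_n$, run until the $m$th discovery. Then $\rho(U_i)=\tau^{(i)}$. We work on this event from now on.

\emph{The lower bound in \eqref{add}.} If an exploration runs out of pending half-edges, it has exhausted a component not containing the other starting point. All three members of \eqref{add} are then infinite. Otherwise let $B_i$ be the set of vertices visited from $U_i$, without $w_i$. These sets are disjoint. No edge joins them, since they carry no fresh half-edges and pending half-edges have fresh partners. A path from $U_i$ has length at least $\rho(U_i)$ on its first arrival outside $B_i$. Every path from $U_1$ to $U_2$ contains a vertex outside $B_1\cup B_2$, so its length is at least $\rho(U_1)+\rho(U_2)$.

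\emph{The upper bound in \eqref{add}.} This is clear if $w_1=w_2$, so let $w_1\ne w_2$ and put $j=\lceil G(\eps)m/2\rceil$. By Proposition~\ref{fast}(a), except with probability $o(1)$, the $i$th exploration leaves a set $A_i$ of $j$ pending half-edges whose partners lie within distance $\rho(U_i)+\eps$ of $U_i$.

Fix $R$, put $\mu_R=\E[Z;Z\le R]$, and reveal the partners of all pending half-edges. For $e\in A_i$, let $z(e)+1$ be the degree of the vertex of its partner. Chebyshev's inequality for sampling without replacement gives
\[
\frac1j\sum_{e\in A_i}z(e)1_{\{z(e)\le R\}}\to\mu_R\qquad\text{in probability}.
\]
The expected number of pairs of partners lying on a common vertex of degree at most $R+1$ is $O(Rm^2/\ell_n)=O(1)$. Discard these vertices, and also $w_1$ and $w_2$. Except with probability $o(1)$, we are left with disjoint sets $F_1,F_2$, each of at least $\mu_Rj/2$ unmatched fresh half-edges, such that those in $F_i$ lie within distance $\rho(U_i)+\eps$ of $U_i$.

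The remaining matching is uniform, with independent weights. Put $s=\lfloor\mu_Rj/4\rfloor$, and $s$ times in succession reveal the edge of an unmatched element of $F_1$. Each time such an element exists, and at least $s$ elements of $F_2$ are unmatched. The probability of finding no edge of weight at most $\eps$ into $F_2$ is therefore at most $\exp\{-G(\eps)s^2/\ell_n\}$. Now
\[
\frac{s^2}{\ell_n}\to\frac{(\mu_RG(\eps)\eta)^2}{64\,\E D},
\]
and $\mu_R\to\infty$ as $R\to\infty$. Thus the upper bound fails on the coupling event with probability $o(1)$.

\emph{Conclusion.} By Propositions~\ref{comp} and~\ref{fast}(c), $\PP(\tau^{(i)}<\infty)\to\tilde g(q)$, and $\tau^{(i)}-b_n$ is tight given $\tau^{(i)}<\infty$. Since $\eta$ is arbitrary, \eqref{add} gives the first assertion and (i). Under \eqref{S}, $\eps$ is arbitrary too. Then $\PP(\tau^{(i)}-b_n\le t)\to\tilde g(G*u^*(t))$ at continuity points, for every $\eta$. Letting $\eps,\eta\to0$ in \eqref{add} gives (ii). Nondegeneracy follows from Proposition~\ref{as}(c).
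\end{proof}

\begin{remark}
Equation \eqref{fix} says that $V$ has the law of $\min_{i\le Z}(T_i+V_i)$, with independent weights $T_i$ and copies $V_i$ of $V$. The limit in (ii) depends only on $G$ and the law of $D$. All finer features of the degree sequence, such as its largest terms, enter through $b_n$ alone. If $\T$ explodes, then $a(m)$ converges and $V$ is a shift of the explosion time, in agreement with \cite{BHH1,BHK1}.
\end{remark}

\begin{remark}
Condition \eqref{S} cannot simply be dropped from (ii). For unit weights and power-law degrees, the law of the centered distance oscillates with $n$ \cite{HHZ}.
\end{remark}

\subsection{The centering for power-law degrees}

Suppose that there are $\beta,\gamma\in(0,1)$ and $C_0$ such that, for all large $n$,
\begin{equation}\label{P}
|\log\PP(Z_n\ge x)+\beta\log x|\le C_0(1+\log x)^\gamma,\qquad 1\le x\le\sqrt n .
\end{equation}
This is a truncated power-law condition of the kind used in \cite{AK}, written for $Z_n$. It holds, for instance, if $d_v\asymp(n/v)^{1/(1+\beta)}$. Recall \eqref{theta} and \eqref{cn}.

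\begin{theorem}\label{cent}
Assume \eqref{deg} and \eqref{P}. Then $b_n-c_n$ is bounded, and it converges if \eqref{S} holds. Consequently, given $W_n<\infty$, the sequence $W_n-2c_n$ is tight for every $G$, and converges in distribution under \eqref{S}.
\end{theorem}

\begin{proof}
Throughout, $n$ is large and $K=K_n$. Put
\[
\theta(r)=G^{-1}(e^{-r})>0,\qquad Q(y)=\inf\{t:u_n(t)\ge e^{-y}\}\in[0,\infty].
\]
Both functions are nonincreasing on $(0,\infty)$. We first derive two recursions for $Q$. They take the place of the paths through layers of growing degree used in \cite{AK,JK}.

\emph{The recursions.} For $x\ge1$ we have
$(1-e^{-1})\PP(Z_n\ge x)\le g_n(1/x)\le x^{-1}\int_0^x\PP(Z_n\ge z)\,dz$. So \eqref{P} provides $C_1>0$ with
\[
|\log g_n(e^{-s})+\beta s|\le C_1s^\gamma,\qquad 1\le s\le\tfrac12\log n .
\]
Let $C_2=2C_1/\beta^2$ and $s_\pm=s_\pm(y)=y/\beta\pm C_2y^\gamma$. We take $y\ge y_*$, where $y_*$ is large and depends only on $\beta,\gamma,C_1$. Then
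\[
\beta s_-+C_1s_-^\gamma\le y<\beta s_+-C_1s_+^\gamma .
\]
If $s_->\frac12\log n$, then $u_n(0)=g_n(\delta_n)\ge e^{-y}$, so $Q(y)=0$. In particular $Q(\log n)=0$. Otherwise $g_n(e^{-s_-})\ge e^{-y}$, while \eqref{rec} gives $u_n(\theta(r)+Q(z))\ge g_n(e^{-r-z})$ whenever $Q(z)<\infty$. In both cases,
\begin{equation}\label{up}
Q(y)\le\theta(r)+Q(z)\qquad\text{for all }r,z>0\text{ with }r+z\le s_- .
\end{equation}

Now let $y\le\frac\beta4\log n$ and $t=Q(y)<\infty$. Then $s_+\le\frac38\log n$ and $u_n(t)\ge e^{-y}>g_n(e^{-s_+})$. By \eqref{rec}, $G*u_n(t)>e^{-s_+}-\delta_n\ge e^{-s_+}/2$. If $E_1,E_2$ are independent standard exponential variables, then
\[
G*u_n(t)=\PP\big(\theta(E_1)+Q(E_2)\le t\big).
\]
On the other hand, $\PP(E_1+E_2>s)=(1+s)e^{-s}$, which is less than $e^{-s_+}/2$ for $s=s_++y^\gamma$. Hence
\begin{equation}\label{low}
Q(y)\ge\theta(r)+Q(z)\qquad\text{for some }r,z>0\text{ with }r+z\le s_++y^\gamma .
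\end{equation}

To absorb the error terms, let $h(x)=x+Ax^\gamma$, where $A(\beta^{-1}-\beta^{-\gamma})=2(C_2+1)$. Comparing the coefficients of $x^\gamma$, and enlarging $y_*$, we get for $x\ge y_*$
\[
h(x/\beta)\le s_-(h(x)),\qquad h(s_+(x)+x^\gamma)\le h(x)/\beta,\qquad h(x)\le2x .
\]
Since $r+h(z)\le h(r+z)$, \eqref{up} and \eqref{low} imply the following.
\begin{enumerate}
\item[(U)] If $x\ge y_*$, $r,z>0$ and $r+z\le x/\beta$, then $Q(h(x))\le\theta(r)+Q(h(z))$.
\item[(L)] If $y_*\le y\le\frac\beta4\log n$ and $Q(y)<\infty$, then $Q(y)\ge\theta(r)+Q(z)$ for some $r,z>0$ with $r+h(z)\le h(y)/\beta$.
\end{enumerate}

Fix an integer $i\ge1$ with $\beta^{-i}\ge\max\{y_*,\log(2/q)\}$. Put $B=2/(1-\beta)+1/\beta$, $Y_i=2B\beta^{-i}$ and
\[
\Sigma_i=(K-i)\theta_K+\sum_{k=i}^{K-1}\Delta_k\Big(k-i+\frac1\lambda\log\frac{\theta_i}{\Delta_k}\Big).
\]
Terms with $\Delta_k=0$ are read as $0$. We claim that, with $C$ depending only on $\beta$,
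\begin{equation}\label{claim}
|Q(Y_i)-\Sigma_i|\le C\theta_i .
\end{equation}

\emph{The upper bound in \eqref{claim}.} For $i\le k<K$, let $l_k=\lceil\lambda^{-1}\log(\theta_i/\Delta_k)\rceil\in[0,\infty]$, so that $\sum_k\beta^{l_k}\le1$. For $0\le j<K-i$, let $\nu_j$ be the largest value of $k+1$ with $k-i+l_k\le j$, and let $\nu_j=i$ if there is no such $k$. Put $r_j=\beta^{-\nu_j}$. Then
\[
\sum_j\beta^{j+1}r_j\le\sum_{j\ge0}\beta^{j+1-i}+\sum_k\ \sum_{j\ge k-i+l_k}\beta^{j-k}\le\frac{2\beta^{-i}}{1-\beta}.
\]
Define $x_0=B\beta^{-i}$ and $x_{j+1}=x_j/\beta-r_j$. The last estimate shows that $\beta^jx_j\ge\beta^{-i-1}$. Thus all $x_j\ge y_*$, and $x_{K-i}\ge\log n$. Iterating (U) gives $Q(Y_i)\le Q(h(x_0))\le\sum_j\theta_{\nu_j}$. Now
\[
\theta_{\nu_j}=\theta_K+\sum_{k=i}^{K-1}\Delta_k1_{\{\nu_j\le k\}},
\]
and $\nu_j\le k$ forces $j<k-i+l_k$. Therefore
\[
Q(Y_i)\le(K-i)\theta_K+\sum_{k=i}^{K-1}\Delta_k(k-i+l_k)\le\Sigma_i+\theta_i .
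\]

\emph{The lower bound in \eqref{claim}.} Start from $y_0=Y_i$. As long as $y_j\le\frac\beta4\log n$, apply (L) to $y_j$, and call the resulting pair $(r_j,y_{j+1})$. Since $r_j\le\log n$, each step lowers $Q$ by at least $\theta(\log n)>0$. Hence the $y_j$ increase, and the procedure ends after a finite number $J$ of steps, with $y_J>\frac\beta4\beta^{-K}$. Summing the inequalities $\beta^{j+1}(r_j+h(y_{j+1}))\le\beta^jh(y_j)$, we obtain
\[
\beta^{J-K}+\sum_{j<J}\beta^jr_j\le16B\beta^{-i-1}.
\]
For $i\le k\le K$, let $\kappa_k$ be the first $j<J$ with $r_j>\beta^{-k}$, and let $\kappa_k=J$ if there is none. Put $l'_k=\kappa_k-(k-i)$. The sum of $\beta^{-k}$ over all $k$ with $\kappa_k=j$ is at most $r_j/(1-\beta)$ if $j<J$, and at most $\beta^{-K}/(1-\beta)$ if $j=J$. This gives an inequality of Kraft's type,
\begin{equation}\label{kraft}
\sum_{k=i}^K\beta^{l'_k}\le\frac{16B}{\beta(1-\beta)} .
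\end{equation}
By monotonicity, $\theta(r)\ge\theta_K1_{\{r\le\beta^{-K}\}}+\sum_{k=i}^{K-1}\Delta_k1_{\{r\le\beta^{-k}\}}$. Hence
\[
Q(Y_i)\ge\sum_{j<J}\theta(r_j)\ge(K-i+l'_K)\theta_K+\sum_{k=i}^{K-1}\Delta_k(k-i+l'_k).
\]
By \eqref{kraft}, $l'_K$ is bounded below by a constant. The inequality $\log x\le x$, at $x=\theta_i\beta^{l'_k}/\Delta_k$, gives
\[
\lambda\Delta_kl'_k\ge\Delta_k\log(\theta_i/\Delta_k)-\theta_i\beta^{l'_k}.
\]
Summing over $k$ and using \eqref{kraft} again, we get $Q(Y_i)\ge\Sigma_i-C\theta_i$. This proves \eqref{claim}.

\emph{Conclusion.} Summation by parts gives $(K-i)\theta_K+\sum_{k=i}^{K-1}(k-i)\Delta_k=\sum_{k=i+1}^K\theta_k$. As $\theta_K$ converges and $\Delta_K\to0$, it follows that $\Sigma_i-c_n$ converges as $n\to\infty$, for fixed $i$. Write
\[
b_n-c_n=\big(b_n-Q(Y_i)\big)+\big(Q(Y_i)-\Sigma_i\big)+\big(\Sigma_i-c_n\big).
\]
The first term is a difference of quantiles of $u_n$ at two fixed levels in $(0,q)$. It is bounded by Proposition~\ref{comp}, so $b_n-c_n$ is bounded. Under \eqref{S} the first term converges, so the upper and lower limits of $b_n-c_n$ differ by at most $2C\theta_i$. Finally, \eqref{S} implies that $\theta_i\to0$ as $i\to\infty$.
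\end{proof}

The terms $\Delta_k\log(1/\Delta_k)$ are eventually nonnegative. Theorem~\ref{cent} therefore settles the tightness problem.

\begin{corollary}\label{cor}
Assume \eqref{deg} and \eqref{P}, and condition on $W_n<\infty$. Then \textup{(E1)} and \textup{(E2)} below are equivalent, and under \eqref{S} they are equivalent to \textup{(E3)}.
\begin{enumerate}
\item[(E1)] $W_n-2\sum_{k=1}^{K_n}\theta_k$ is tight.
\item[(E2)] $\sum_k\Delta_k\log(1/\Delta_k)<\infty$.
\item[(E3)] $W_n-2\sum_{k=1}^{K_n}\theta_k$ converges in distribution.
\end{enumerate}
If \textup{(E2)} fails, the difference tends to $+\infty$ in probability.
\end{corollary}

\begin{remark}
Since $\Delta_k\log(1/\Delta_k)\le2\Delta_k\log k+k^{-2}$, the condition $\sum\Delta_k\log k<\infty$ of \cite{JK} implies (E2). It is not necessary: take $\Delta_k=2^{-j}$ for $k=2^{2^j}$, and $\Delta_k=0$ for all other $k$.
\end{remark}

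\section{Applications}\label{s4}

All statements on $W_n$ in this section are conditional on $W_n<\infty$.

\subsection{Explicit examples}

We assume \eqref{deg} and \eqref{P}, and write $\log_j$ for the $j$-fold iterated logarithm.

\begin{example}
Let $G(t)=\exp(-\exp(t^{-p}))$ near $0$, with $p>0$. Then $\theta_k=(\lambda k)^{-1/p}$ for large $k$, and (E2) holds. For $p<1$ no centering is needed. For $p=1$ and $p>1$, respectively, the variables
\[
W_n-\frac2\lambda\log_3n\qquad\text{and}\qquad W_n-\frac{2p}{\lambda(p-1)}(\log_2n)^{1-1/p}
\]
converge in distribution.
\end{example}

\begin{example}
Let $G(t)=\exp(-\exp(e^{1/t}))$ near $0$. Then $\theta_k=1/\log(\lambda k)$ for large $k$, and
\[
\Delta_k\log\frac1{\Delta_k}=\frac1{k\log k}+O\Big(\frac{\log\log k}{k(\log k)^2}\Big).
\]
So (E1) fails. With $\operatorname{li}$ the logarithmic integral, the variable that converges in distribution is
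\[
W_n-\frac2\lambda\big(\operatorname{li}(\log_2n)+\log_4n\big).
\]
\end{example}

\subsection{Exponential weights}

For $G(t)=1-e^{-t}$ the centering is explicit under \eqref{deg} alone. By \eqref{rec}, the function $x(t)=\delta_n+(1-\delta_n)G*u_n(t)$ solves
\[
x'=g_n(x)-x+\delta_n(1-g_n(x)),\qquad x(0)=\delta_n .
\]
At time $b_n$ it reaches $g_n^{-1}(q/2)$, which tends to $x^*=g^{-1}(q/2)$. Omitting the last term of the equation changes this time by at most $\delta_n\int(g_n(x)-x)^{-2}dx$, the integral being over $[\delta_n,g_n^{-1}(q/2)]$. For every $A$, concavity gives $g_n(x)-x\ge Ax$ on a fixed neighborhood of $0$ for all large $n$. The error is thus at most $A^{-2}+O(\delta_n)$, and
\[
b_n=\int_{n^{-1/2}}^{x^*}\frac{dx}{g_n(x)-x}+o(1).
\]
Suppose, for example, that $g_n(x)/x=c\log(1/x)+O(1)$ uniformly on $[n^{-1/2},1]$. This corresponds to a degree tail of order $x^{-2}$, the boundary between the two regimes of \cite{BHH1}. Substituting $x=e^{-y}$ and using dominated convergence, we find that $W_n-(2/c)\log\log n$ converges in distribution.

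\subsection{Bellman--Harris processes}

Read the edge weights of $\T$ as lifetimes and $S_v$ as the time of death of $v$. Then $\T$ is a Bellman--Harris process whose ancestor splits at time $0$, and $\tau_m$ is the date of the $m$th birth. The behavior of this date for non-explosive processes with infinite mean is among the open problems listed in \cite{Kom}. Proposition~\ref{as} describes it up to $o(1)$ under \eqref{S}. In terms of the number $Y(t)$ of individuals alive at time $t$, it reads as follows.

\begin{corollary}\label{BH}
Suppose that $\E Z=\infty$, that \eqref{S} holds, and that $N(t)<\infty$ almost surely for all $t$. Then there is a nondecreasing slowly varying function $L$ such that $e^{-t}L(Y(t))$ converges almost surely. On survival, the limit is positive, finite and nondegenerate.
\end{corollary}

\begin{proof}
Take $L(x)=e^{a(x\vee(2/q))}$. On extinction the limit is $0$. On survival, $\tau_{N(t)}\le t<\tau_{N(t)+1}$ and $a(m+1)-a(m)\to0$, so $t-a(N(t))\to V$. Since $k(m)=o(m)$, the number of deaths up to time $t$ is $o(N(t))$. Hence $Y(t)\sim N(t)$ and $e^{-t}L(Y(t))\to e^{-V}$.
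\end{proof}

Results of this type are known for Galton--Watson processes \cite{Dar,SB} and for exponential lifetimes \cite{Grey}. For Bellman--Harris processes with finite mean, linear norming constants exist \cite{Cohn,Schuh}.

The estimate of $b_n$ in Theorem~\ref{cent} does not involve the graph, so it applies with $Z_n=Z$. Thus, if $Z$ satisfies \eqref{P} for all $x\ge1$, then $\tau_m-c_{m^2}$ is tight on survival for every $G$, by Propositions~\ref{comp} and~\ref{fast}(c). This includes lifetimes bounded away from zero. Under \eqref{S} it converges in distribution. Comparison with Proposition~\ref{as}(b) shows that $a(m)-c_{m^2}$ then converges, so the convergence is almost sure.

\section{A generalization}\label{s5}

The limit in Theorem~\ref{main} has one term for each endpoint and none for the pair. In the finite-variance case there is a third, Gumbel, term \cite{BHH2}. Its absence persists for any number of vertices.

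\begin{theorem}
Assume \eqref{deg} and \eqref{S}. Let $\tilde X_1,\tilde X_2,\dots$ be independent variables in $(-\infty,\infty]$ with $\PP(\tilde X_i\le t)=\tilde g(G*u^*(t))$. Then for every $r\ge2$,
\[
\big(\dist(U_i,U_j)-2b_n\big)_{1\le i<j\le r}\dto\big(\tilde X_i+\tilde X_j\big)_{1\le i<j\le r}.
\]
Moreover, at every continuity point $t$ of the right-hand side,
\[
n^{-2}\,\#\{(v,w):\dist(v,w)\le2b_n+t\}\to\PP(\tilde X_1+\tilde X_2\le t)\qquad\text{in probability}.
\]
\end{theorem}

\begin{proof}
Run the explorations in the proof of Theorem~\ref{main} from $U_1,\dots,U_r$ in turn. An exploration that reaches the last vertex of an earlier one stops there if that vertex has degree greater than $m$, and fails otherwise. There are $O(rm)$ operations, and each causes a failure or breaks the coupling with probability $O(rm/\ell_n)$. So $\rho(U_1),\dots,\rho(U_r)$ agree with independent copies of $\tau_m$ in $\tilde\T_n$, except with probability $O(r^2\eta^2)+o(1)$.

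Inequality \eqref{add} concerns only the weighted graph and two uniform vertices. It therefore holds for all pairs $(U_i,U_j)$ simultaneously, except with probability $O(r^2\eta^2)+o(1)$. Letting $n\to\infty$ and then $\eps,\eta\to0$ proves the first assertion. The cases $r=2$ and $r=4$ show that the mean of the proportion in the second assertion converges to the stated limit and that its variance tends to zero.
\end{proof}

\end{document}
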